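\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.33in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mids}{\,|\,}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}
\renewcommand{\phi}{\varphi}

\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of the Sale--Susse dichotomy]{A short proof of the Sale--Susse dichotomy for outer automorphism groups of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

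\begin{document}

\begin{abstract}
Sale and Susse proved that the outer automorphism group of a right-angled Coxeter group, or of any graph product of finite abelian groups, is either large or virtually abelian, and showed how the defining graph decides between the two. We give a short proof of their theorem. In the virtually abelian case, a change of generators displays a finite index subgroup as a product of infinite dihedral groups and a finite group. In the large case, a single construction gives a virtually free quotient for each of the relevant configurations in the graph.
\end{abstract}

\maketitle

Let $\Gamma$ be a finite simplicial graph and let $p$ label each vertex by a prime power. The graph product
$$G_\Gamma=\big\langle\, V(\Gamma)\ \big|\ v^{p(v)}=1 \text{ for all } v,\ \ uv=vu \text{ for adjacent } u,v\,\big\rangle$$
is the right-angled Coxeter group $W_\Gamma$ when every label is $2$. Splitting vertex groups into primary cyclic factors puts any graph product of finite abelian groups into this form.

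Gutierrez, Piggott, and Ruane \cite{GPR} found that $\Out(G_\Gamma)$ is infinite exactly when $\Gamma$ contains a configuration called a separating intersection of links, or SIL. Sale and Susse \cite{SS} refined this by introducing STILs, FSILs, and non-Coxeter SILs, whose definitions we recall in Section~\ref{sec:SILs}. These detect whether $\Out(G_\Gamma)$ is \emph{large}, meaning that some finite index subgroup maps onto a non-abelian free group. Our purpose is to reprove their result.

\begin{thmspecial}[Sale--Susse]\label{thm:main}
For a finite simplicial graph $\Gamma$, these conditions are equivalent:
\begin{enumerate}
\item $\Out(W_\Gamma)$ is large;
\item $\Out(W_\Gamma)$ is not virtually abelian;
\item there is a STIL or an FSIL in $\Gamma$.
\end{enumerate}
\end{thmspecial}

We work with arbitrary labels from the start, and so prove the general form directly.

\begin{thmspecial}[Sale--Susse]\label{thm:main graph prod}
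For a finite simplicial graph $\Gamma$ labelled by prime powers, these conditions are equivalent:
\begin{enumerate}
\item $\Out(G_\Gamma)$ is large;
\item $\Out(G_\Gamma)$ is not virtually abelian;
\item there is a STIL, an FSIL, or a non-Coxeter SIL in $\Gamma$.
\end{enumerate}
\end{thmspecial}

The only earlier proof we know of is the original one; the sequel \cite{SS2} allows infinite cyclic vertex groups and concerns a different dichotomy. Like \cite{SS}, we pass to the finite index subgroup $\Out^0(G_\Gamma)$ generated by partial conjugations. That its index is finite is the one result about automorphisms that we quote.

For the virtually abelian case, \cite{SS} treats disconnected graphs separately, and for connected graphs shows that the derived subgroup is abelian by computing the conjugates of commutators of partial conjugations. We instead change the generating set, so that each generator commutes with all the others except at most one. The idea for this change comes from Day and Wade's work on right-angled Artin groups \cite{DW}, where central elements are obtained from the components of a ``support graph''. In our situation those components are stars, and the construction takes a few lines.

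For the large case, \cite{SS} uses factor maps to subgraphs with three or four vertices. Their images are analysed using a theorem of Collins \cite{Collins} and, for a STIL with no edge, M\"uhlherr's presentation \cite{Muhlherr} in three subcases. We modify the factor map by also forcing two generators to commute. The target is then always a free product of three finite abelian groups, and one ping-pong argument identifies the image.

As a by-product we can describe the virtually abelian groups that occur. For right-angled Coxeter groups with disconnected graph, such a description is already in \cite{SS}.

\begin{corspecial}\label{cor:product}
Suppose $\Gamma$ has no STIL, FSIL, or non-Coxeter SIL. Let $k$ be the number of SILs $(x,y\mids C)$, where $C$ is a component and the pair $x,y$ is unordered.

Then $\Out^0(G_\Gamma)\cong (D_\infty)^k\times Z$ for some finite abelian group $Z$.
\end{corspecial}

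Section~\ref{sec:prelims} sets up notation and proves the graph theory we need. The virtually abelian case occupies Section~\ref{sec:v ab} and the large case Section~\ref{sec:large}. The results above are deduced in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Conventions}

Maps are composed from right to left, and $D_\infty=\Z_2\ast\Z_2$. A set of vertices is identified with the full subgraph it spans. The set of neighbours of $x$ is $\lk(x)$, and $\st(x)=\lk(x)\cup\{x\}$. We write $\partial C$ for the set of vertices outside $C$ that have a neighbour in $C$.

An \emph{$x$-component} is a connected component of $\Gamma\setminus\st(x)$. We say that $x$ \emph{separates} $y$ from $z$ if $y$ and $z$ lie in two different $x$-components. In particular, this requires $y,z\notin\st(x)$.

\subsection{Generating the automorphism groups}

Let $U$ be a union of $x$-components. The \emph{partial conjugation} $\chi^x_U$ is the automorphism of $G_\Gamma$ that sends each vertex $w\in U$ to $xwx^{-1}$ and fixes the remaining vertices. Its order divides $p(x)$, and it is the product of the $\chi^x_C$ over the $x$-components $C\subseteq U$. When $U=\Gamma\setminus\st(x)$ it is conjugation by $x$.

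Let $\Aut^0(G_\Gamma)$ be the group generated by the partial conjugations, and let $\Out^0(G_\Gamma)$ be its image in $\Out(G_\Gamma)$. We use the same symbol for a partial conjugation and for its outer class.

\begin{prop}[{\cite{Muhlherr}, \cite[Theorem 1.2, Lemma 2.8, Remark 2.10]{GPR}}]\label{prop:finite index}
The index of $\Aut^0(G_\Gamma)$ in $\Aut(G_\Gamma)$ is finite. Hence so is that of $\Out^0(G_\Gamma)$ in $\Out(G_\Gamma)$.
\end{prop}

\subsection{SILs, STILs, and FSILs}\label{sec:SILs}

\begin{defn}[\cite{GPR,SS}]
Let $x,y$ be distinct vertices, and let $x_1,x_2,x_3$ be distinct vertices.
\begin{enumerate}
\item We call $(x,y\mids C)$ a \emph{SIL} if $x,y$ are not adjacent and $C$ is a component of $\Gamma\setminus(\lk(x)\cap\lk(y))$ containing neither of them. It is \emph{non-Coxeter} if $p(x)>2$ or $p(y)>2$.
\item We call $(x_1,x_2,x_3\mids C)$ a \emph{STIL} if $x_1,x_2,x_3$ span at most one edge and $C$ is a component of $\Gamma\setminus(\lk(x_1)\cap\lk(x_2)\cap\lk(x_3))$ containing none of them.
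\end{enumerate}
In either notation $C$ may be replaced by any vertex $z\in C$. The set $\{x_1,x_2,x_3\}$ is an \emph{FSIL} if $(x_i,x_j\mids x_k)$ is a SIL whenever $\{i,j,k\}=\{1,2,3\}$.
\end{defn}

We first restate these definitions in terms of $x$-components. For SILs the restatement is familiar; compare \cite[Section 4]{GPR} and \cite[Lemma 2.1]{DW}.

\begin{lem}\label{lem:components}
Let $X$ be a non-empty set of vertices, let $L=\bigcap_{x\in X}\lk(x)$, and let $C$ be a non-empty connected set of vertices. The following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is a component of $\Gamma\setminus L$ disjoint from $X$;
\item $C$ is an $x$-component for every $x\in X$;
\item $C\cap X=\emptyset$ and $\partial C\subseteq L$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $C$ is a component of $\Gamma\setminus S$ exactly when $C\cap S=\emptyset$ and $\partial C\subseteq S$. Also, $C$ misses $\st(x)$ exactly when $x\notin C\cup\partial C$. So each of (i) and (ii) implies (iii). If (iii) holds and $x\in X$, then $x\notin C\cup\partial C$ because $x\notin L$. Thus $C$ misses $\st(x)$, which contains $L$, and both (i) and (ii) follow.
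\end{proof}

\begin{lem}\label{lem:separation}
The triple $(x,y\mids z)$ is a SIL if and only if $x$ separates $y$ from $z$ and $y$ separates $x$ from $z$.

Consequently, three vertices form an FSIL if and only if each separates the other two.
\end{lem}

\begin{proof}
The forward implication is immediate from Lemma~\ref{lem:components}. For the converse, let $C$ be the $x$-component of $z$ and $D$ the $y$-component of $z$. As $y$ lies in an $x$-component other than $C$, the connected set $C$ misses $\st(y)$, so $C\subseteq D$. By symmetry $C=D$, and Lemma~\ref{lem:components} applies.
\end{proof}

The next lemma takes the place of the results on overlapping SILs in \cite[Section 1]{SS}.

\begin{lem}\label{lem:overlap}
Suppose $\Gamma$ has no STIL or FSIL, and let $(x,y\mids C)$ and $(x,y'\mids C')$ be SILs. Then:
\begin{enumerate}[(i)]
\item if $C=C'$, then $y=y'$;
\item $y'\notin C$.
\end{enumerate}
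\end{lem}

\begin{proof}
(i) If $C=C'$ and $y\neq y'$, then $(x,y,y'\mids C)$ is a STIL by Lemma~\ref{lem:components}.

(ii) Suppose $y'\in C$, so that $y'\neq y$. If $y\in C'$, then $(x,y\mids y')$ and $(x,y'\mids y)$ are both SILs, and $\{x,y,y'\}$ is an FSIL by Lemma~\ref{lem:separation}. So $y\notin C'$. Since $C$ contains $y'$ and misses $\lk(x)$, we have
$$\partial C'\subseteq\lk(x)\cap\lk(y')\subseteq\partial C\subseteq\lk(x)\cap\lk(y).$$
By Lemma~\ref{lem:components}, $(x,y\mids C')$ is a SIL. So is $(x,y'\mids C')$, and this contradicts (i).
\end{proof}

\section{The virtually abelian case}\label{sec:v ab}

In this section partial conjugations are regarded as elements of $\Out^0(G_\Gamma)$. We prove the following.

\begin{thm}\label{thm:v ab}
Suppose $\Gamma$ has no STIL, FSIL, or non-Coxeter SIL.

Then $\Out(G_\Gamma)$ is virtually abelian.
\end{thm}

\subsection{Commuting partial conjugations}

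We need only the easy direction of the commutation criterion from \cite[Section 4]{GPR}, stated for unions of components.

\begin{lem}\label{lem:commute}
Suppose $\chi^x_U$ and $\chi^y_V$ do not commute in $\Out^0(G_\Gamma)$.

Then there is a SIL $(x,y\mids z)$ such that $U$ contains exactly one of $y,z$ and $V$ contains exactly one of $x,z$.
\end{lem}

\begin{proof}
If $y\in\st(x)$, then $x$ and $y$ commute and are fixed by both automorphisms, so the automorphisms commute. Hence $y\notin\st(x)$.

Replacing $U$ by its complement in $\Gamma\setminus\st(x)$ inverts the outer class $\chi^x_U$, and affects neither the hypothesis nor the conclusion. We may therefore assume $y\notin U$, and likewise $x\notin V$. Now both automorphisms fix $x$ and $y$, so they would commute if $U$ and $V$ were disjoint. Pick $z\in U\cap V$. Then $x$ separates $y$ from $z$ and $y$ separates $x$ from $z$, so $(x,y\mids z)$ is a SIL by Lemma~\ref{lem:separation}.
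\end{proof}

\subsection{Changing the generators}

\begin{proof}[Proof of Theorem~\ref{thm:v ab}]
Call an $x$-component $C$ \emph{shared} if $(x,y\mids C)$ is a SIL for some $y$, and call $y$ its \emph{partner}. Lemma~\ref{lem:overlap} says that the partner is unique, and that it lies in an unshared $x$-component.

For each SIL $s=(x,y\mids C)$, with $x,y$ unordered, put $H_s=\langle\chi^x_C,\chi^y_C\rangle$. Since $p(x)=p(y)=2$, this group is a quotient of $D_\infty$. We claim that distinct SILs give commuting subgroups. Suppose that $\chi^x_C$ and $\chi^{x'}_{C'}$ do not commute, where $C$ is a shared $x$-component and $C'$ is a shared $x'$-component. Let $(x,x'\mids z)$ be the SIL given by Lemma~\ref{lem:commute}. By Lemma~\ref{lem:overlap}(ii) we have $x'\notin C$ and $x\notin C'$, so $z\in C\cap C'$. Lemma~\ref{lem:components} then shows that $C=C'$ and that $(x,x'\mids C)$ is a SIL. As partners are unique, both generators come from this one SIL, which proves the claim.

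Now let $D$ be an unshared $x$-component. Define $\widehat D$ to be the union of $D$ with all shared $x$-components whose partner lies in $D$. For every SIL $(x,y\mids C)$ we have
$$C\subseteq\widehat D\iff y\in D\iff y\in\widehat D,$$
where the first equivalence holds because partners are unique, and the second because $y$ lies in no shared $x$-component. By Lemma~\ref{lem:commute}, $\chi^x_{\widehat D}$ is central in $\Out^0(G_\Gamma)$. As $x$ and $D$ vary, these central elements of finite order generate a finite abelian group $Z$.

Each $\chi^x_D$ differs from $\chi^x_{\widehat D}$ by a product of elements $\chi^x_C$ with $C$ shared. Thus $Z$ and the $H_s$ together generate $\Out^0(G_\Gamma)$, and multiplication defines an epimorphism
\begin{equation}\label{eq:product}
\Big(\prod_s H_s\Big)\times Z\longrightarrow\Out^0(G_\Gamma).
\end{equation}
The left side is a finite product of virtually cyclic groups, so the theorem follows from Proposition~\ref{prop:finite index}.
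\end{proof}

\section{The large case}\label{sec:large}

We turn to the converse.

\begin{thm}\label{thm:large}
Suppose $\Gamma$ has a STIL, an FSIL, or a non-Coxeter SIL.

Then $\Out(G_\Gamma)$ is large.
\end{thm}

Let $A_1,A_2,A_3$ be non-trivial finite abelian groups, indexed modulo $3$, and let $Q=A_1\ast A_2\ast A_3$. For $a\in A_i$, let $\tau_a$ be the automorphism of $Q$ that conjugates $A_{i+1}$ by $a$ and fixes the other two factors pointwise. As $A_i$ is abelian, $a\mapsto\tau_a$ is a homomorphism on $A_i$. The following fact is known from the theory of automorphisms of free products (see \cite{Collins,MM}, and the remark following Collins' theorem in \cite[Section 3]{SS}). We prove it by ping-pong.

\begin{lem}\label{lem:ping pong}
The homomorphism $\tau\colon A_1\ast A_2\ast A_3\to\Out(Q)$ induced by $a\mapsto\tau_a$ is injective.
\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree \cite{Serre} whose vertices are the elements $g\in Q$ and the cosets $gA_i$, with an edge from $g$ to each $gA_i$. The group $Q$ acts freely on the edges. If $\phi\in\Aut(Q)$ takes each $A_i$ to a conjugate of itself, then $\phi(A_i)$ fixes a unique vertex $q_i$, and $q_1,q_2,q_3$ are distinct. Say that $\phi$ has \emph{type $i$} if $q_i$ lies on the geodesic between the other two. An automorphism has at most one type. Conjugation by $g$ has none, since its three vertices are all neighbours of $g$.

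Suppose $\phi$ does not have type $i$, and let $1\neq a\in A_i$. The geodesics from $q_i$ to $q_{i-1}$ and from $q_i$ to $q_{i+1}$ begin with the same edge $e$. Replacing $\phi$ by $\phi\tau_a$ leaves $q_{i-1}$ and $q_i$ unchanged, and replaces $q_{i+1}$ by $\phi(a)q_{i+1}$. The element $\phi(a)$ fixes $q_i$ and moves $e$, so $\phi\tau_a$ has type $i$.

By induction, if $a_1\cdots a_n$ is a non-empty reduced word with $a_n\in A_i$, then $\tau_{a_1}\cdots\tau_{a_n}$ has type $i$. In particular it is not inner.
\end{proof}

Next comes our variant of the factor maps used in \cite{GPR,SS}.

\begin{prop}\label{prop:quotient}
Let $X_1,X_2,X_3$ be non-empty sets of vertices such that, whenever $i\neq j$ and $x\in X_i$, the set $X_j$ lies in a single $x$-component. Let $Y_i$ consist of those $x\in X_i$ for which $X_{i-1}$ and $X_{i+1}$ lie in different $x$-components, and put $B_i=\prod_{x\in Y_i}\Z_{p(x)}$.

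Then $\Out^0(G_\Gamma)$ maps onto $B_1\ast B_2\ast B_3$. In particular, it is large if
\begin{equation}\label{eq:euler}
\frac1{|B_1|}+\frac1{|B_2|}+\frac1{|B_3|}<2.
\end{equation}
\end{prop}

\begin{proof}
Put $A_i=\prod_{x\in X_i}\Z_{p(x)}$ and $Q=A_1\ast A_2\ast A_3$. The sets $X_i$ are disjoint, and no edge joins two of them. So there is an epimorphism $\kappa\colon G_\Gamma\to Q$ that sends each $x\in X_i$ to the corresponding generator $\bar x$ of $A_i$ and kills every other vertex.

Each partial conjugation $\chi=\chi^x_U$ satisfies $\kappa\chi=\bar\chi\kappa$ for an automorphism $\bar\chi$ of $Q$. Indeed, if $x$ lies in no $X_i$, we take $\bar\chi$ to be the identity. If $x\in X_i$, then each $X_j$ with $j\neq i$ is either contained in $U$ or disjoint from it, and we let $\bar\chi$ conjugate $A_j$ by $\bar x$ or fix it accordingly. On the abelian group $A_i$ we let $\bar\chi$ be the identity, which is also conjugation by $\bar x$. Hence, for $x\in X_i$, in $\Out(Q)$ we have
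\begin{equation}\label{eq:image}
\bar\chi=\begin{cases}
\tau_{\bar x}^{\pm1} & \text{if $U$ contains exactly one of $X_{i-1}$ and $X_{i+1}$,}\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
Since $\kappa$ is onto, $\chi\mapsto\bar\chi$ extends to a homomorphism $\Aut^0(G_\Gamma)\to\Aut(Q)$ that takes inner automorphisms to inner automorphisms. By \eqref{eq:image}, the induced map $\Out^0(G_\Gamma)\to\Out(Q)$ has image $\tau(B_1\ast B_2\ast B_3)$. Lemma~\ref{lem:ping pong} identifies this with $B_1\ast B_2\ast B_3$.

Finally, the kernel of $B_1\ast B_2\ast B_3\to B_1\times B_2\times B_3$ has index $n=|B_1||B_2||B_3|$. It acts freely on the Bass--Serre tree of $B_1\ast B_2\ast B_3$, built as in Lemma~\ref{lem:ping pong}, and the quotient graph has $3n$ edges and $n+\sum_i n/|B_i|$ vertices. It is therefore free of rank $1+n(2-\sum_i 1/|B_i|)$, which is at least $2$ when \eqref{eq:euler} holds.
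\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:finite index}, it is enough to find sets $X_i$ as in Proposition~\ref{prop:quotient} that satisfy \eqref{eq:euler}. In each case we read off the $Y_i$ from Lemma~\ref{lem:separation}.

\case{1} There is an FSIL $\{x_1,x_2,x_3\}$.

Take $X_i=\{x_i\}$. Then $Y_i=X_i$ for each $i$, and the sum in \eqref{eq:euler} is at most $\frac32$.

\case{2} There is a non-Coxeter SIL $(x,y\mids z)$.

Take $X_1=\{x\}$, $X_2=\{y\}$, $X_3=\{z\}$. Then $Y_1=X_1$ and $Y_2=X_2$, and the sum is at most $\frac13+\frac12+1$.

\case{3} There is a STIL $(x_1,x_2,x_3\mids z)$, and there is no FSIL.

By Lemma~\ref{lem:components}, $z$ lies outside each $\st(x_i)$, and $(x_i,x_j\mids z)$ is a SIL whenever $x_i,x_j$ are distinct and non-adjacent. We claim that, after relabelling, $x_1$ and $x_2$ lie in a common $x_3$-component and in a common $z$-component. If the $x_i$ span an edge, label its endpoints $x_1,x_2$ and the claim is clear. Suppose they span none. As they do not form an FSIL, one of them, say $x_3$, does not separate the other two. Nor does $z$ separate $x_1$ from $x_2$, for then the SIL $(x_1,x_2\mids z)$ would make $\{x_1,x_2,z\}$ an FSIL. This proves the claim.

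We may therefore take $X_1=\{x_1,x_2\}$, $X_2=\{x_3\}$, $X_3=\{z\}$. The SILs $(x_1,x_3\mids z)$ and $(x_2,x_3\mids z)$ give $Y_1=X_1$ and $Y_2=X_2$, so the sum is at most $\frac14+\frac12+1$.
\end{proof}

\section{The dichotomy for graph products}\label{sec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:main graph prod}]
In Theorem~\ref{thm:main graph prod}, (1) implies (2) because a large group contains a non-abelian free subgroup. Theorem~\ref{thm:v ab} shows that (2) implies (3), and Theorem~\ref{thm:large} that (3) implies (1). Theorem~\ref{thm:main} is the case where all labels are $2$, in which no SIL is non-Coxeter.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Fix a SIL $s=(x,y\mids C)$ and a vertex $z\in C$, and apply Proposition~\ref{prop:quotient} to $\{x\},\{y\},\{z\}$. As there is no FSIL, $B_3$ is trivial, and we obtain an epimorphism
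$$f_s\colon\Out^0(G_\Gamma)\to\langle\bar x\rangle\ast\langle\bar y\rangle\cong D_\infty.$$
By \eqref{eq:image} it sends $\chi^x_C$ to $\bar x$ and $\chi^y_C$ to $\bar y$, so it restricts to an isomorphism $H_s\to D_\infty$. The group $Z$ and the groups $H_t$ with $t\neq s$ commute with $H_s$. Since $D_\infty$ has trivial centre, $f_s$ kills them all. Thus an element of the kernel of \eqref{eq:product} has trivial $H_s$-coordinate for every $s$. It therefore lies in $Z$, on which \eqref{eq:product} is injective.
\end{proof}

\end{document}
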